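\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcN}{\mathcal N}
\newcommand{\uH}{\underline H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Oblique Lagrangian coordinates and jet flows]{Oblique Lagrangian coordinates and two-dimensional subsonic jet flows with general incoming flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

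\begin{abstract}
We give a short proof of the theorem of Li, Shi, Tang and Xie on existence, uniqueness and the critical mass flux for two-dimensional subsonic jets with arbitrarily large vorticity. In Lagrangian coordinates taken along an oblique direction, the slope of the streamlines and the pressure solve a mixed boundary value problem on a fixed strip. The outer pressure is not a datum of this problem, and the smooth fit at the orifice is automatic. The proof uses linear elliptic estimates, one barrier lemma and the Leray--Schauder theorem. It needs no regularity theory for free boundaries.
\end{abstract}

\keywords{steady Euler equations, jet, subsonic flows, free boundary, vorticity, Lagrangian coordinates}
\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}
A jet leaving a nozzle is bounded partly by a wall and partly by a free streamline of constant pressure. For irrotational flows, the classical existence proofs use complex analysis together with continuation or degree theory; see Leray \cite{Leray}, the survey \cite{Gilbarg}, and Berg \cite{Berg} for the subsonic case. Alt, Caffarelli and Friedman \cite{ACF85} later obtained subsonic jets as minimizers of a functional.

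For flows with vorticity, Xie and Xin \cite{XX} reduced the Euler system in a fixed nozzle to one equation for the stream function. Li, Shi, Tang and Xie \cite{LSTX} found that this equation is variational, and solved the jet problem for general incoming flows by the method of \cite{ACF85}. Their proof truncates the equation and the domain. It establishes Lipschitz continuity and nondegeneracy of minimizers, regularity of the free boundary, and the graph property by unique continuation. It then adjusts the outer pressure until the free boundary meets the orifice, and proves the smooth fit by blowup. The later papers \cite{Li1,Li2} follow the same scheme.

Contact discontinuities have been treated differently, by the Euler--Lagrange transformation, which straightens all streamlines \cite{ChenSX}. In these coordinates the flow slope and the pressure solve a first order elliptic system. Chen, Xin and Zang \cite{CXZ} and Chen, You and Zang \cite{CYZ} used it to construct vortex lines attached to thin airfoils. The work closest in method to ours is that of Chen, Deng and You \cite{CDY}. They apply De Giorgi--Nash estimates to the slope and the pressure, and continue a nozzle flow for as long as it stays uniformly subsonic and $\rho u_1$ stays bounded below.

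The purpose of this paper is to prove the theorem of \cite{LSTX} by this second route. There are two obstacles. The wall may turn backwards, so that $u_1$ changes sign. Also, since neither the wall slope nor the vorticity is small, stagnation must be excluded by an a priori estimate that holds up to the orifice.

\subsection{The problem and main results}
Consider the steady Euler system
\begin{equation}\label{euler}
\dv(\rho\bu)=0,\qquad \rho\bu\cdot\nabla\bu+\nabla p=0,\qquad p=\rho^\gamma/\gamma,\quad\gamma>1,
\end{equation}
with sound speed $c=\rho^{(\gamma-1)/2}$ and Mach number $M=|\bu|/c$. Let $S_0=\{x_2=0\}$ be the axis of symmetry, and let
\[
S_1=\{x_1=\Theta(x_2),\ 1\le x_2<\bar H\},\qquad \Theta\in C^1([1,\bar H)),
\]
be the wall. We assume that $S_1$ is a $C^{1,\bar\alpha}$ curve for some $\bar\alpha\in(0,1)$, meaning that its unit tangent is a uniformly $\bar\alpha$-H\"older function of arclength. We also assume that, for some $h_*\in[1,\bar H)$,
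\begin{equation}\label{nozzle}
\Theta(1)=0,\qquad \lim_{x_2\to\bar H-}\Theta(x_2)=-\infty,\qquad \Theta'\le0\ \text{ on }(h_*,\bar H).
\end{equation}
The orifice is $A=(0,1)$.

\begin{problem}\label{pb}
Given $Q>0$ and a positive function $\bar u$ on $[0,\bar H]$, find a constant $p_e$, a curve $\Gamma$ issuing from $A$, and a solution of \eqref{euler} in the region $\mcO$ bounded by $S_0$, $S_1$ and $\Gamma$, with the following properties.
\begin{enumerate}
\item $S_1\cup\Gamma$ is a $C^1$ curve, and $\Gamma$ becomes horizontal as $x_1\to\infty$.
\item $\bu$ is tangent to $\p\mcO$, and $p=p_e$ on $\Gamma$.
\item $u_1\to\bar u(x_2)$ as $x_1\to-\infty$, and $\int_0^1(\rho u_1)(0,x_2)\,dx_2=Q$, where $\rho\bu=0$ outside $\overline\mcO$.
\end{enumerate}
\end{problem}

\begin{thm}[Li, Shi, Tang and Xie]\label{main}
Let $S_1$ be as above, and let $\bar u\in C^{1,1}([0,\bar H])$ satisfy
\begin{equation}\label{ubar}
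\bar u>0,\qquad \bar u'(0)=0,\qquad \bar u'(\bar H)\ge0 .
\end{equation}
There is $Q_c>0$, depending on $\bar u$, $\gamma$ and the nozzle, for which the following hold.
\begin{enumerate}
\item[(i)] For $Q>Q_c$, Problem \ref{pb} has a solution such that, for every $\alpha\in(0,1)$, $\rho,\bu\in C^{1,\alpha}(\mcO)\cap C^0(\overline\mcO)$ and:
\begin{enumerate}
\item[(a)] $\sup_{\overline\mcO}M<1$, and $u_2<0$ in $\mcO$.
\item[(b)] $\Gamma$ and $S_1$ have the same tangent at $A$.
\item[(c)] $\Gamma$ is a $C^{2,\alpha}$ graph $x_1=\Upsilon(x_2)$, $\uH<x_2\le1$, where $\uH\in(0,1)$ and $\Upsilon(\uH+)=\infty$. For large $x_1$ it is also a $C^{2,\alpha}$ graph $x_2=f(x_1)$, with $f\to\uH$ and $f'\to0$.
\item[(d)] With $\bar\rho=Q/\int_0^{\bar H}\bar u$ and $\underline\rho=(\gamma p_e)^{1/\gamma}$,
\begin{align*}
(\rho,\bu)(x_1,\cdot)&\to(\bar\rho,\bar u,0)\quad\text{in }C^{1,\alpha}_{loc}([0,\bar H))\ \text{ as }x_1\to-\infty,\\
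(\rho,\bu)(x_1,\cdot)&\to(\underline\rho,\underline u,0)\quad\text{in }C^{1,\alpha}_{loc}([0,\uH))\ \text{ as }x_1\to\infty .
\end{align*}
Here $\underline u\in C^{1,\alpha}([0,\uH])$ is positive, and $\underline u$, $\uH$ are determined by $Q,\bar u,\gamma,\bar H,p_e$.
\end{enumerate}
\item[(ii)] There is only one solution with the properties in (i).
\item[(iii)] Either $\sup_{\overline\mcO}M\to1$ as $Q\to Q_c+$, or there is no $\sigma>0$ such that solutions with the properties in (i) exist for all $Q\in(Q_c-\sigma,Q_c)$ and satisfy $\sup_Q\sup_{\overline\mcO}M<1$.
\end{enumerate}
\end{thm}

\begin{rmk}
The regularity of the wall is written in \cite{LSTX} as $\Theta\in C^{1,\bar\alpha}([1,\bar H])$. Since $\Theta$ is unbounded, this has to be read as a condition on the curve, as above. The global gradient bound in \cite[Section 7.2]{LSTX} also relies on uniform regularity of the wall. As in \cite[Section 9]{LSTX}, $\Upsilon$ is $C^{2,\alpha}$ on compact subintervals of $(\uH,1)$ and $C^1$ up to $x_2=1$.
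\end{rmk}

The proof rests on three points.

First, there is an oblique direction transversal to the wall, and by the maximum principle it is transversal to every streamline. Lagrangian coordinates along this direction map $\mcO$ onto a fixed strip.

Second, the slope $w$ of the streamlines solves a divergence form equation, with Dirichlet data on the axis and the wall, and with zero conormal derivative on $\Gamma$. The value $p_e$ does not appear. Bounded solutions of such a problem are H\"older continuous at $A$, and this is the smooth fit. The pressure is recovered as the conjugate function of $w$, and $p_e$ is read off at the end.

Third, the streamlines are uniformly Lipschitz graphs. Touching $\Gamma$ by parabolas from both sides then determines the growth of the stream function near $A$ at every scale, and this bounds the speed from both sides.

The Lagrangian system is taken from the works cited above, and the use of degree theory for free streamlines goes back to Leray. Touching a Lipschitz free boundary by barriers is a standard device \cite{Caf}. We also use Lieberman's regularized distance \cite{Lieb} and the sliding method \cite{BN}. Our contribution is the oblique formulation of the jet problem and the speed estimate that closes it. No result of \cite{LSTX} is used.

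Section \ref{sec2} sets up the problem on the strip, and Section \ref{sec3} treats the mixed boundary value problem. Section \ref{sec4} bounds the speed. Parts (i), (ii) and (iii) of the theorem are proved in Sections \ref{sec5}, \ref{sec6} and \ref{sec7}.

\section{Stream function formulation and Lagrangian coordinates}\label{sec2}

\subsection{The equation for the stream function}
We normalize by the upstream density. Put
\[
Q_0=\int_0^{\bar H}\bar u,\qquad \bar\rho=\frac Q{Q_0},\qquad \eps=\bar\rho^{\,1-\gamma},\qquad
r=\frac\rho{\bar\rho},\qquad P=\frac{r^\gamma-1}{\gamma\eps},\qquad h=\frac{r^{\gamma-1}-1}{(\gamma-1)\eps}.
\]
Large $Q$ means small $\eps$. The Euler system becomes $\dv(r\bu)=0$, $r\bu\cdot\nabla\bu+\nabla P=0$. As functions of $P$, the density and the enthalpy satisfy $r'=1/c^2=\eps r^{1-\gamma}$ and $h'=1/r$. We assume throughout that the incoming flow is subsonic:
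\begin{equation}\label{sub}
\eps\max\bar u^2<1,\quad\text{that is,}\quad Q>Q_*:=Q_0(\max\bar u)^{2/(\gamma-1)}.
\end{equation}

Define $\psi$ by $\nabla\psi=r\bu^\perp$, where $\bu^\perp=(-u_2,u_1)$, and $\psi=0$ on $S_0$. Write $q=|\bu|$ and $m=rq=|\nabla\psi|$. Let $\bar\psi(x_2)=\int_0^{x_2}\bar u$, and define $b$ on $[0,Q_0]$ by $b\circ\bar\psi=\bar u^2/2$. Then $b$ does not depend on $\eps$, and $b'\circ\bar\psi=\bar u'$. Hence
\begin{equation}\label{b}
b\in C^{1,1}([0,Q_0]),\qquad b'(0)=0,\qquad b'(Q_0)\ge0 .
\end{equation}
If all streamlines come from upstream, Bernoulli's law reads
\begin{equation}\label{bern}
\tfrac12q^2+h(P)=b(\psi).
\end{equation}
Equivalently, $r^{\gamma-1}(1+\frac{\gamma-1}2M^2)=1+(\gamma-1)\eps b$. So every subsonic state satisfies
\begin{equation}\label{r}
\frac2{\gamma+1}\le r^{\gamma-1}\le\frac{\gamma+1}2,\qquad c^{-2}\le\frac{\gamma+1}2\,\eps .
\end{equation}

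Differentiating \eqref{bern} gives $(c^2-q^2)\,dr/r=b'\,d\psi-m\,dm/r^2$. In particular, in the subsonic range $r$ is a smooth function of $\nabla\psi$ and $b(\psi)$. Where $\bu\neq0$, the momentum equation and \eqref{bern} give $\p_1u_2-\p_2u_1=-rb'(\psi)$. Thus $\dv(\nabla\psi/r)=rb'(\psi)$, or
\begin{equation}\label{psi}
\mcL\psi:=\Big(\delta_{ij}-\frac{u_iu_j}{c^2}\Big)\p_{ij}\psi=r^2b'(\psi).
\end{equation}
Differentiating the divergence form shows that any directional derivative $\phi$ of $\psi$ is a weak solution of
\begin{equation}\label{phi}
\dv\Big(\frac1r\Big(I+\frac{\bu^\perp\otimes\bu^\perp}{c^2-q^2}\Big)\nabla\phi-\mathbf d\,\phi\Big)+\mathbf d\cdot\nabla\phi-\Big(rb''+\frac{r\,b'^2}{c^2-q^2}\Big)\phi=0,\qquad \mathbf d=\frac{b'\bu^\perp}{c^2-q^2}.
\end{equation}
If $M\le M_0<1$, then by \eqref{sub} and \eqref{r} both equations are uniformly elliptic with bounded coefficients. The bounds depend only on $M_0$, $\gamma$ and $\bar u$.

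\subsection{Oblique coordinates}
By \eqref{nozzle}, $\Theta^*=\max\{0,\sup\Theta'\}$ is finite. Fix $K\ge\Theta^*+1$. We take $K=\Theta^*+1$ except in the proof of Lemma \ref{class}. Set
\[
t=x_1-K(x_2-1),\qquad y=x_2,\qquad e=(K,1),
\]
so that $\psi_t=\p_{x_1}\psi$ and $\psi_y=e\cdot\nabla\psi$. Along $S_1$, $|t|$ is comparable to arclength. The wall is a graph $y=N_*(t)$, $t\le0$, and its slope $N_*'=1/(\Theta'-K)\in[-1,0)$ is uniformly $\bar\alpha$-H\"older. Let $\mcN$ be the class of walls $N\in C^1((-\infty,0])$ with
\[
N(-\infty)=\bar H,\qquad N(0)\ge1,\qquad -1\le N'\le0,\qquad [N']_{\bar\alpha}\le[N_*']_{\bar\alpha}+1 .
\]

\begin{defn}
A \emph{monotone flow} with wall $N\in\mcN$ is an Euler flow satisfying \eqref{bern} and $\sup M<1$ in a region $\mcO=\{0<y<F(t)\}$, where $0<F\in C^1(\R)$ and $F=N$ for $t\le0$. We require that $\psi\in C^1(\overline\mcO)\cap C^2(\mcO)$, that $\psi=Q_0$ on $\{y=F\}$, that $m$ equals a constant $\Lambda$ on $\Gamma=\{y=F,\ t\ge0\}$, and that
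\begin{equation}\label{cone}
0\le\psi_t\le\psi_y,\qquad \psi_y>0\quad\text{in }\mcO .
\end{equation}
\end{defn}

In a monotone flow $\psi_y$ is comparable to $m$, and the streamline $\{\psi=z\}$ is a graph $y=Y(t,z)$ with slope in $[-1,0]$.

\subsection{Reformulation on a strip}
We use $(t,z)$ as coordinates on $\Sigma=\R\times(0,Q_0)$. The axis, the wall and the free boundary become
\[
T_0=\R\times\{0\},\qquad T_1=(-\infty,0]\times\{Q_0\},\qquad T_\Gamma=(0,\infty)\times\{Q_0\}.
\]
By \eqref{bern}, $q$, $m$ and $M$ are functions of $(P,z)$. Let $\mathcal A$ be the set of $(P,z)$ with $0\le z\le Q_0$ and $0<M<1$. On $\mathcal A$ these functions are smooth in $(P,b(z))$, and
\begin{equation}\label{mP}
\p_Pq=-\frac1m,\qquad \p_P\frac1m=\frac{1-M^2}{qm^2}>0 .
\end{equation}
For fixed $z$ the admissible $P$ form an interval containing $0$, on which $m$ decreases from its sonic value $m_c(z)$ to $0$.

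Put $w=Y_t=-\psi_t/\psi_y$ and $v=Y_z=1/\psi_y$. Then $r\bu=(1+Kw,w)/v$. Let $\ell(w)=|(1+Kw,w)|$, so that $\ell>0$, $\ell(0)=1$ and $\ell''=\ell^{-3}>0$. We obtain
\begin{equation}\label{v}
v=\frac{\ell(w)}{m(P,z)},\qquad \bu=\frac q\ell\,(1+Kw,w),\qquad \bu\cdot e=q\ell'(w).
\end{equation}
In the new coordinates $r\bu\cdot\nabla=v^{-1}\p_t$ and $e\cdot\nabla=v^{-1}\p_z$. So the identity $Y_{zt}=Y_{tz}$ and the momentum equation in the direction $e$ read
\begin{equation}\label{cons}
v_t=w_z,\qquad (q\ell'(w))_t+P_z=0 .
\end{equation}

For fixed $z$, regard $\mathbf A=(q\ell'(w),P)$ as a function of $(w,v)$ on the convex set $\{v>\ell(w)/m_c(z)\}$. Put $k=\ell'/m$ and $\omega=\ell\,\p_P(1/m)>0$. By \eqref{mP} and \eqref{v}, $dv=k\,dw+\omega\,dP$ and $d(q\ell')=q\ell''dw-k\,dP$. Hence the Jacobian matrix of $\mathbf A$ is
\[
a(w,P,z)=\begin{pmatrix}q\ell''+k^2/\omega&-k/\omega\\-k/\omega&1/\omega\end{pmatrix},
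\]
which is symmetric and positive definite. The chain rule gives $((q\ell')_t,P_t)=a\,(w_t,v_t)$. Therefore, with $v$ given by \eqref{v}, the system \eqref{cons} is equivalent to
\begin{equation}\label{sys}
\nabla^\perp P:=(-P_z,P_t)=a(w,P,z)\nabla w .
\end{equation}
Indeed, the second row of \eqref{sys} says that $v_t=w_z$, and the first row is then the momentum equation.

If $w,P$ are continuous on $\overline\Sigma$, belong to $H^1_{loc}(\Sigma)$, solve \eqref{sys}, and $w=0$ on $T_0$, then
\begin{equation}\label{Y}
Y(t,z):=\int_0^z v(t,z')\,dz'\quad\text{is in }C^1(\overline\Sigma),\qquad \nabla Y=(w,v).
\end{equation}

\begin{defn}
A \emph{strip solution} with wall $N\in\mcN$ is a solution $(w,P)\in C(\overline\Sigma)\cap H^1_{loc}(\Sigma)$ of \eqref{sys} such that $(w,P,z)$ stays in a compact subset of $(-\infty,0]\times\mathcal A$, and
\[
w=0\ \text{ on }T_0,\qquad Y=N\ \text{ (so that $w=N'$) on }T_1,\qquad P=P_e\ \text{ on }T_\Gamma
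\]
for some constant $P_e$.
\end{defn}

\begin{lem}\label{equiv}
A monotone flow with $\inf m>0$ defines a strip solution. Conversely, a strip solution of class $C^1(\Sigma)$ with $w\ge-1$ comes from a monotone flow.
\end{lem}

\begin{proof}
The first statement follows from the computation above and \eqref{r}. For the second, let $F=Y(\cdot,Q_0)$, define $\psi$ by $\psi(t,Y(t,z))=z$, and define $\bu$ by \eqref{v}. Then $\nabla\psi=r\bu^\perp$, so mass is conserved, and \eqref{cone} holds. The momentum equation holds in the direction $\bu$ by \eqref{bern}, and in the direction $e$ by \eqref{cons}. These directions are independent, since $\bu\cdot\nabla t=q/\ell>0$.
\end{proof}

\section{The mixed boundary value problem}\label{sec3}

Besides the maximum principles and Caccioppoli's inequality, we use the following facts from \cite{GT}. All equations in them are uniformly elliptic, in divergence form, with bounded measurable coefficients.
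\begin{enumerate}
\item[(E1)] A bounded solution of $\dv(a\nabla f)=0$ satisfies a H\"older estimate in the interior, and up to a flat part of the boundary on which its values are H\"older continuous. The bound is linear in $\sup|f|$ and the H\"older norm of the data (Theorems 8.22, 8.27 and 8.29).
\item[(E2)] If moreover $a\in C^\alpha$, then $f$ satisfies a $C^{1,\alpha}$ estimate in the interior, and up to a flat part of the boundary on which $f$ is constant (Corollary 8.36).
\item[(E3)] Let $\phi\ge0$ solve a homogeneous equation in $\Omega$, lower order terms being allowed. If half of the disc $B_{2R}$ lies outside $\Omega$, then $\inf_{\Omega\cap B_R}\phi\ge C^{-1}\inf_{\p\Omega\cap B_{4R}}\phi$. Here $C$ depends on $R$, the ellipticity and the bounds for the coefficients (Theorem 8.26).
\item[(E4)] If $\int_{B_R\cap\Sigma}|\nabla f|\le CR^{1+\beta}$ for all small discs, then $f$ is $\beta$-H\"older up to $\p\Sigma$ (Theorem 7.19).
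\end{enumerate}
For solutions in $H^1_{loc}$ that are continuous up to the boundary, (E1) and (E3) follow by applying the cited theorems in slightly smaller domains.

\subsection{The linear problem}
Let $a$ be a measurable symmetric matrix on $\Sigma$ with eigenvalues in $[\nu,1/\nu]$. Consider
\begin{equation}\label{lin}
\nabla^\perp P=a\nabla w\ \text{ in }\Sigma,\qquad w=0\ \text{ on }T_0,\qquad w=n(t)\ \text{ on }T_1,\qquad P\ \text{constant on }T_\Gamma .
\end{equation}
Solutions are understood to lie either in $C(\overline\Sigma)\cap H^1_{loc}(\Sigma)$ or in $H^1_{loc}(\overline\Sigma)$. Eliminating one unknown gives
\begin{equation}\label{two}
\dv(a\nabla w)=0,\qquad \dv\Big(\frac a{\det a}\nabla P\Big)=0 .
\end{equation}
Caccioppoli's inequality for truncations of $w$ near $T_0$, and of $P$ near $T_\Gamma$, shows that both functions are $H^1$ up to $T_0\cup T_\Gamma$. Since $P$ is constant on $T_\Gamma$, integration by parts gives
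\begin{equation}\label{weak}
\int_\Sigma a\nabla w\cdot\nabla\zeta=0\quad\text{for all $\zeta\in H^1$ with compact support in }\Sigma\cup T_\Gamma .
\end{equation}
In the same way, the equation for $P$ may be tested with functions of compact support in $\Sigma\cup T_0$.

\begin{lem}\label{holder}
There are $\beta\in(0,1)$ and $C$, depending only on $\nu,\bar\alpha,Q_0$, such that every solution of \eqref{lin} with $w$ bounded satisfies
\[
|w(\xi)-w(\xi')|+|P(\xi)-P(\xi')|\le C\big(\sup|w|+[n]_{\bar\alpha}\big)|\xi-\xi'|^\beta\qquad(|\xi-\xi'|\le1).
\]
\end{lem}

\begin{proof}
We may assume $\sup|w|+[n]_{\bar\alpha}\le1$. By \eqref{weak}, the even reflection of $w$ across $z=Q_0$ solves a uniformly elliptic equation in the doubled strip slit along $T_1$, with Dirichlet data on the whole boundary. Near the tip of the slit, halve the polar angle. This maps a slit disc onto a half disc, and the map and its inverse have bounded derivatives. So the equation stays uniformly elliptic, and the data on the diameter are H\"older continuous. Now (E1) gives the estimate for $w$.

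If $B_{2R}\subset\Sigma$, Caccioppoli's inequality gives
\[
\int_{B_R}|\nabla P|\le C\int_{B_R}|\nabla w|\le CR\osc_{B_{2R}}w\le CR^{1+\beta}.
\]
For an arbitrary small disc $B_R$, cover $B_R\cap\Sigma$ by discs of this kind, using $O(2^j)$ discs of radius comparable to $2^{-j}R$ for each $j\ge0$. Summing gives $\int_{B_R\cap\Sigma}|\nabla P|\le CR^{1+\beta}$, and (E4) applies.
\end{proof}

Let $E$ be the Banach space of continuous pairs $(w,P)$ on the compactified strip $[-\infty,\infty]\times[0,Q_0]$.

\begin{lem}\label{solve}
Let $n$ be Lipschitz with compact support in $(-\infty,0]$, and let $-1\le n\le0$. Then \eqref{lin} has a unique solution with $w\in H^1(\Sigma)$ and $P\to0$ as $t\to-\infty$, and $-1\le w\le0$. For fixed $n$ and $\nu$, these solutions lie in a compact subset of $E$ and depend continuously on $a\in L^\infty$.
\end{lem}

\begin{proof}
Poincar\'e's inequality holds for functions vanishing on $T_0$. So the Lax--Milgram theorem gives a unique $w\in H^1(\Sigma)$ that has the prescribed traces on $T_0\cup T_1$ and satisfies $\int a\nabla w\cdot\nabla\zeta=0$ for all $\zeta\in H^1(\Sigma)$ vanishing there. Testing with $w_+$ and $(-1-w)_+$ gives $-1\le w\le0$. The divergence free field $a\nabla w$ equals $\nabla^\perp P$ for some $P$, and the weak formulation says that $P$ is constant on $T_\Gamma$.

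Let $I(s)=\int_{|t|>s}|\nabla w|^2$. For $s$ beyond the support of $n$, test with $w$ times a cutoff in $t$ and use Poincar\'e's inequality. This gives $I(s+1)\le C(I(s)-I(s+1))$, so $I$ decays exponentially. By interpolation with Lemma \ref{holder}, so does the oscillation of $(w,P)$ over $[s,s+1]\times[0,Q_0]$ as $|s|\to\infty$. Hence $w\to0$ and $P$ has constant limits at both ends, at rates independent of $a$. We normalize the upstream limit of $P$ to be $0$. Compactness follows from the Arzel\`a--Ascoli theorem.

If $a_j\to a$ uniformly, the energy estimate for $w_j-w$ gives $\nabla w_j\to\nabla w$ in $L^2$, and so $\nabla P_j\to\nabla P$ in $L^2$. By compactness and the normalization, $(w_j,P_j)\to(w,P)$ in $E$.
\end{proof}

\subsection{Properties of strip solutions}
\begin{prop}\label{props}
Let $(w,P)$ be a strip solution with wall $N\in\mcN$.
\begin{enumerate}
\item[(i)] For every $\alpha<1$, $(w,P)$ is bounded in $C^{1,\alpha}$ on every subset of $\overline\Sigma$ at positive distance from $T_1$.
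\item[(ii)] Uniformly in $z$, $(w,P)\to(0,0)$ as $t\to-\infty$, and $(w,P)\to(0,P_e)$ as $t\to\infty$.
\item[(iii)] $w\ge\inf N'$ and $P\ge\inf_{z=Q_0}P$.
\item[(iv)] If $N'\not\equiv0$, then $w<0$ in $\Sigma\cup T_\Gamma$.
\end{enumerate}
In particular, by Lemma \ref{equiv}, $(w,P)$ comes from a monotone flow.
\end{prop}

\begin{proof}
(i) By Lemma \ref{holder}, the coefficients in \eqref{two} are uniformly H\"older. Apply (E2) to $w$ in the interior and near $T_0$, and to $P$ near $T_\Gamma$. In each case \eqref{sys} gives the same bound for the other unknown. The coefficients are now Lipschitz, and we apply (E2) again.

(ii) Since $w\le0$, we have $0\le Y\le\bar H$, and so $\int_\Sigma|w|\le\bar HQ_0$. As $w$ is uniformly continuous, $w\to0$ at both ends. By Lemma \ref{holder} and Caccioppoli's inequality, any sequence of translates of $P$ going to infinity has a subsequence converging to a constant. Downstream the constant is $P_e$. Upstream it is a number $P_-$ with
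\[
\int_0^{Q_0}\frac{dz}{m(P_-,z)}=N(-\infty)=\bar H=\int_0^{Q_0}\frac{dz}{m(0,z)} .
\]
Thus $P_-=0$ by \eqref{mP}.

(iii) Let $\lambda<\inf N'$. By (ii), $(\lambda-w)_+$ has compact support in $\Sigma\cup T_\Gamma$, so it vanishes by \eqref{weak}. Likewise, for $\lambda<\inf_{z=Q_0}P$, the function $(\lambda-P)_+$ has compact support in $\Sigma\cup T_0$, and so it vanishes.

(iv) Apply the strong maximum principle to the even reflection of $w$.
\end{proof}

\section{Bounds for the speed}\label{sec4}

In this section we consider a monotone flow with wall $N\in\mcN$ and $M\le M_0<1$. Constants, including those implied by $\lesssim$ and $\sim$, depend only on $M_0,\gamma,\bar u,K$ and the nozzle. They do not depend on $\eps$ or on the choice of $N\in\mcN$.

We work in the coordinates $(t,y)$ and put $U=Q_0-\psi$. By \eqref{b}, \eqref{r} and \eqref{psi},
\begin{equation}\label{ineq}
\mcL\psi\le C\psi,\qquad -C\le\mcL U\le CU .
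\end{equation}
For $0<s\le Q_0$, let $d_s(t)=F(t)-Y(t,Q_0-s)$ be the depth of the streamline $\{U=s\}$ below the upper boundary. Both terms have slope in $[-1,0]$, so $d_s$ is $1$-Lipschitz.

\begin{lem}\label{barrier}
Let $0<R\le\bar H$, $\kappa\ge1$ and $J=[t_0-R,t_0+R]$. Suppose that $R/\kappa\le d_s\le\kappa R$ on $J$. Let $\Phi\in C^1(J)$ satisfy
\[
\Phi(t_0)=F(t_0),\qquad|\Phi'|\le\kappa,\qquad[\Phi']_{\bar\alpha}\le\kappa R^{-\bar\alpha}.
\]
Then at the point $(t_0,F(t_0))$, with constants that depend also on $\kappa$,
\[
m\gtrsim s/R\quad\text{if }\Phi\le F\text{ on }J,\qquad\qquad m\lesssim s/R+R\quad\text{if }\Phi\ge F\text{ on }J .
\]
\end{lem}

\begin{proof}
Translate and dilate the plane so that $J=[-1,1]$. Then $-CR^2\le\mcL U\le CU$. Let $\tilde\Phi=\Phi-\kappa t^2$ in the first case and $\tilde\Phi=\Phi+\kappa t^2$ in the second, and extend $\tilde\Phi$ linearly to $\R$. Let $\tilde\Phi_\eta$ be its mollification at scale $\eta$. Below the graph of $\tilde\Phi$, define the regularized distance $\delta(t,y)$ by
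\[
y=\tilde\Phi_{\delta/6\kappa}(t)-\delta .
\]
Since $|\tilde\Phi'|\le3\kappa$, the right side has $\delta$-derivative in $[-\frac32,-\frac12]$. Its second derivatives in $(t,\delta)$ are $O(\delta^{\bar\alpha-1})$. Hence
\[
\delta\sim\tilde\Phi(t)-y,\qquad|\nabla\delta|\sim1,\qquad|D^2\delta|\lesssim\delta^{\bar\alpha-1}.
\]
Put $g_\pm(\delta)=\int_0^\delta\exp(\pm\lambda\xi^{\bar\alpha})\,d\xi$. Then $\pm\mcL g_\pm(\delta)\ge(\lambda/C-C)\,\delta^{\bar\alpha-1}g_\pm'(\delta)$. In the regions below, $\delta$ is bounded. So we can fix $\lambda$ large enough that there
\[
\mcL g_+(\delta)\ge Cg_+(\delta),\qquad \mcL g_-(\delta)\lesssim-1,\qquad g_\pm(\delta)\sim\delta,
\]
where $C$ is the constant in $\mcL U\le CU$.

If $\Phi\le F$, consider $\{|t|<1,\ F-d_s<y<\tilde\Phi\}$. Since $\tilde\Phi\le F-d_s$ at $t=\pm1$, the boundary of this set lies on two curves. On the lower one $U=s$, and on the upper one $U\ge0=\delta$. The maximum principle for $\mcL-C$ gives $U\gtrsim s\,g_+(\delta)$.

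If $\Phi\ge F$, consider $\{|t|<1,\ F-d_s<y<F\}$. On its top $U=0$. On its bottom and sides, $U\le s$ and $\delta\gtrsim1$. The maximum principle gives $U\lesssim(s+R^2)\,g_-(\delta)$.

In both cases, divide by $F(0)-y$ on the line $t=0$, let $y\to F(0)$, and scale back.
\end{proof}

\begin{prop}\label{speed}
We have $m\sim1$ on the upper boundary $\{y=F\}$, and $m\gtrsim1$ in $\mcO$.
\end{prop}

\begin{proof}
\emph{Step 1. The free boundary.} For $0<R\le F(0)/8$, choose $s=s(R)$ so that $d_s(0)=8R$. Then $4R\le d_s\le12R$ for $|t|\le4R$. Let $t_0$ minimize $F(t)+2(t-2R)^2/R$ over $[0,4R]$. Since $|F'|\le1$, we have $|t_0-2R|\le R/2$. So a parabola touches $\Gamma$ from below at $t_0$, and Lemma \ref{barrier} applies with $\kappa=12$. Maximizing $F(t)-2(t-2R)^2/R$ gives in the same way a parabola touching $\Gamma$ from above. At both contact points $m=\Lambda$. Therefore
\begin{equation}\label{key}
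s(R)/R\lesssim\Lambda\lesssim s(R)/R+R .
\end{equation}
For $R=F(0)/8\sim1$ we have $s=Q_0$, and so $\Lambda\sim1$. Returning to \eqref{key}, we find a constant $R_0\in(0,1/8]$ such that $s(R)\sim R$ for all $R\le R_0$.

\emph{Step 2. The wall.} Let $t_0<0$ and $\Phi=N$, so that both cases of Lemma \ref{barrier} apply. If $|t_0|\le R_0$, take $R=|t_0|$ and $s=s(R)$. Otherwise take $R=R_0$ and $s=Q_0$, for which $d_s=N\in[1,\bar H]$. In both cases we get $m\sim1$ at $(t_0,N(t_0))$.

\emph{Step 3. The axis.} For large $\lambda$, the function $Q_0\sinh(\lambda y)/\sinh(\lambda\bar H)$ is a subsolution of $\mcL-C$, and it is at most $\psi$ on $\p\mcO$. By \eqref{ineq} it is at most $\psi$ in $\mcO$. (To apply the maximum principle in this unbounded region, add to $\psi$ a small multiple of $\cosh\mu t$ with $\mu$ small.) Hence $\psi_y\gtrsim1$ on $S_0$.

\emph{Step 4. The interior.} The function $\phi=\psi_y\sim m$ is a nonnegative solution of \eqref{phi}, and $\phi\gtrsim1$ on $\p\mcO$. Apply (E3) to the discs of radius $\bar H$ centered on $S_0$. These discs cover $\mcO$.
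\end{proof}

\begin{cor}\label{apriori}
There is a constant $C_0$ such that every strip solution with $N\in\mcN$ and $M\le M_0$ satisfies
\[
-1\le w\le0,\qquad m\ge1/C_0,\qquad M^2\le C_0\,\eps .
\]
\end{cor}

\begin{proof}
The first two bounds are contained in Propositions \ref{props} and \ref{speed}. On $z=Q_0$ we have $q\lesssim1$, and so $h(P)\ge-C$ by \eqref{bern}. By Proposition \ref{props}(iii), $h(P)\ge-C$ everywhere. Hence $q\lesssim1$ everywhere, and $M^2\lesssim\eps$ by \eqref{r}.
\end{proof}

\begin{cor}\label{compact}
Let $N_j\in\mcN$ converge uniformly to $N_*$, and let $\eps_j\to\eps>0$. If there are strip solutions for $(N_j,\eps_j)$ with $M\le M_0$, then there is one for $(N_*,\eps)$.
\end{cor}

\begin{proof}
By Proposition \ref{props}(ii), $\eps_j\max\bar u^2\le M_0^2$, so $\eps$ satisfies \eqref{sub}. By Corollary \ref{apriori} and \eqref{r}, the states stay in a fixed compact set on which $0<M<1$. Hence the matrices $a$ are uniformly elliptic. By Lemma \ref{holder} and Caccioppoli's inequality, a subsequence of $(w_j,P_j)$ converges locally uniformly on $\overline\Sigma$ and weakly in $H^1_{loc}(\Sigma)$. All the defining properties of a strip solution pass to the limit.
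\end{proof}

\section{Existence of jet flows}\label{sec5}

We use the Leray--Schauder theorem \cite{LS} in the following form. Let $\mathcal U$ be a bounded open neighborhood of $0$ in a Banach space $E$, and let $\mathcal T:\overline{\mathcal U}\to E$ be continuous with relatively compact image. If $\xi\ne\tau\mathcal T\xi$ for all $\xi\in\p\mathcal U$ and $\tau\in[0,1]$, then $\mathcal T$ has a fixed point.

\begin{prop}\label{exist}
For all sufficiently small $\eps$ there is a strip solution with wall $N_*$.
\end{prop}

\begin{proof}
Let $C_0$ be the constant of Corollary \ref{apriori} for $M_0=1/2$, enlarged so that $C_0\min\bar u\ge1$. Suppose that $C_0\eps<1/4$ and $\eps\max\bar u^2<1/4$. Let $\mathcal U\subset E$ be the set of pairs such that, on the whole compactified strip,
\[
|w|<2,\qquad (P,z)\in\mathcal A,\qquad m(P,z)>\frac1{2C_0},\qquad M(P,z)<\frac12 .
\]
This is a bounded open neighborhood of $0$, and $a(w,P,z)$ is uniformly elliptic on $\overline{\mathcal U}$. We approximate the slope of the wall by
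\[
n_j(t)=(1+t/j)_+\;j\,\big(N_*(t)-N_*(t-1/j)\big),\qquad t\le0 .
\]
These functions are Lipschitz with compact support. They satisfy $-1\le n_j\le0$, $[n_j]_{\bar\alpha}\le[N_*']_{\bar\alpha}+1$ and $\int|n_j|\le\bar H-1$, and $n_j\to N_*'$ in $L^1$. Thus
\[
N_{j,\tau}(t):=\bar H+\tau\int_{-\infty}^tn_j\in\mcN\quad(0\le\tau\le1),\qquad N_{j,1}\to N_*\ \text{uniformly}.
\]

Fix $j$. For $(w,P)\in\overline{\mathcal U}$, let $\mathcal T(w,P)$ be the solution given by Lemma \ref{solve} with $a=a(w,P,z)$ and $n=n_j$. By that lemma, $\mathcal T$ is continuous with relatively compact image.

Suppose that $(w,P)=\tau\mathcal T(w,P)$. By linearity, $(w,P)$ solves \eqref{sys}, with $w\le0$ in $\Sigma$, $w=0$ on $T_0$, $w=\tau n_j$ on $T_1$, and $P$ constant on $T_\Gamma$. Since $(w,P)\to(0,0)$ upstream, the function \eqref{Y} satisfies $Y(-\infty,Q_0)=\bar H$. Hence $Y=N_{j,\tau}$ on $T_1$. So $(w,P)$ is a strip solution with $M\le1/2$, and Corollary \ref{apriori} shows that $(w,P)\in\mathcal U$.

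Therefore $\mathcal T$ has a fixed point, which is a strip solution with wall $N_{j,1}$ and $M\le1/2$. We let $j\to\infty$ by Corollary \ref{compact}.
\end{proof}

\begin{prop}\label{back}
A strip solution with wall $N_*$ gives a solution of Problem \ref{pb} with all the properties in Theorem \ref{main}(i).
\end{prop}

\begin{proof}
By Proposition \ref{props}, it comes from a monotone flow with $F=Y(\cdot,Q_0)$, and $\rho,\bu\in C^{1,\alpha}(\mcO)\cap C^0(\overline\mcO)$. The mass flux is $\bar\rho Q_0=Q$, and the pressure on $\Gamma$ is $p_e=p(\bar\rho)+\bar\rho P_e$. The flow is uniformly subsonic, and $u_2=qw/\ell<0$ by Proposition \ref{props}(iv). This is (a). Since $F'=w(\cdot,Q_0)$ is continuous at $t=0$, (b) holds.

For $t\ge0$ we have $F'<0$. For $t>0$ the function $F$ is $C^{2,\alpha}$, and $F'\to0$ as $t\to\infty$. Define
\[
\underline Y(z)=\int_0^z\frac{dz'}{m(P_e,z')},\qquad \uH=\underline Y(Q_0),\qquad \underline u(\underline Y(z))=q(P_e,z).
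\]
By Proposition \ref{props}(ii), $F$ decreases from $1$ to $\uH>0$ on $[0,\infty)$. Hence $\Upsilon(x_2)=F^{-1}(x_2)+K(x_2-1)$ is as in (c). Along $\Gamma$ we have $dx_1/dt=1+KF'\to1$, which gives the graph $x_2=f(x_1)$.

The function $\underline u$ is positive and $C^{1,1}$. By Proposition \ref{props}(ii), $Y(t,\cdot)$ tends to $\bar\psi^{-1}$ upstream and to $\underline Y$ downstream. So the limits in (d) hold uniformly. They hold in $C^{1,\alpha}_{loc}$ by interpolation with the bounds of Proposition \ref{props}(i).
\end{proof}

\section{Uniqueness}\label{sec6}

We first show that no solution is lost by working on the strip.

\begin{lem}\label{class}
A solution of Problem \ref{pb} with the properties in Theorem \ref{main}(i) has $Q>Q_*$ and comes from a strip solution with wall $N_*$.
\end{lem}

\begin{proof}
Properties (a) and (d) give \eqref{sub}.

\emph{Step 1. Bernoulli's law.} The stream function is in $C^1(\overline\mcO)\cap C^2(\mcO)$, it equals $Q_0$ on $S_1\cup\Gamma$, and $\p_{x_1}\psi>0$ in $\mcO$. On horizontal lines it tends to $\bar\psi$ upstream. Below height $\uH$ it tends downstream to an increasing function $\underline\psi$.

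Follow a streamline backwards from a point above height $\uH$, or forwards from a point below that height. In either case it runs to infinity within a range of heights on which the convergence in (d) is uniform. The quantity $q^2/2+h$ is constant along streamlines, so it is bounded. Hence $\nabla\psi$ is bounded.

It follows that $\underline\psi(\uH)=Q_0$, that $0<\psi<Q_0$ in $\mcO$, and that $\psi$ converges at both ends uniformly up to the boundary. Each level set $\{\psi=z\}$ is then a single graph over $\underline\psi^{-1}(z)<x_2<\bar\psi^{-1}(z)$, and it comes from upstream. This proves \eqref{bern}, and with it \eqref{psi}.

\emph{Step 2. Monotonicity in some oblique direction.} The curve $S_1\cup\Gamma$ is a $C^1$ graph $x_1=X(x_2)$. By \eqref{nozzle} and (c), $X'\le0$ near both ends. So we can choose $K>1+\max\{0,\sup X'\}$. Every line parallel to $e'=(K-1,1)$ meets the curve exactly once. For $s>0$ set
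\[
W_s(x)=\psi(x+se')-\psi(x)\quad\text{on}\quad D_s=\{x:\ x,\,x+se'\in\overline\mcO\}.
\]
The set $D_s$ is empty for $s\ge\bar H$, and $W_s>0$ on $\p D_s$. By Step 1, $W_s>0$ also for large $|x_1|$, uniformly for $s$ bounded away from $0$.

Suppose that some $W_s$ takes a value $\le0$. By compactness there is a largest such $s$. For this $s$ we have $W_s\ge0$, and the zero set of $W_s$ is a nonempty compact subset of the interior of $D_s$. Near a zero, the two solutions of \eqref{psi} and their gradients are close, so $W_s$ solves a linear elliptic equation with bounded coefficients. By the strong maximum principle the zero set is open, which is impossible.

Hence $e'\cdot\nabla\psi\ge0$. This is \eqref{cone} for the present value of $K$, so the flow is monotone for this $K$.

\emph{Step 3. The fixed direction.} By Proposition \ref{speed}, $\inf m>0$. By Lemma \ref{equiv}, the flow defines a strip solution for this $K$. Proposition \ref{props}(iii) gives $w\ge-1/(K-\Theta^*)$, that is,
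\[
\p_{x_2}\psi+\Theta^*\p_{x_1}\psi\ge0,\qquad X'\le\Theta^* .
\]
So the flow is also monotone for $K=\Theta^*+1$, and Lemma \ref{equiv} applies again.
\end{proof}

\begin{prop}\label{unique}
For given $\eps$ there is at most one strip solution with wall $N_*$.
\end{prop}

\begin{proof}
Take two solutions, numbered so that $P_{e,1}\ge P_{e,2}$, and let $Z=Y_1-Y_2$. The domain of $\mathbf A$ is convex and its Jacobian is positive definite. Hence $\mathbf A(\nabla Y_1,z)-\mathbf A(\nabla Y_2,z)=\tilde a\nabla Z$ with $\tilde a$ positive definite. By \eqref{cons}, this field is divergence free, and its second component on $T_\Gamma$ is $P_{e,1}-P_{e,2}$.

The function $Z$ vanishes on $T_0\cup T_1$. By Proposition \ref{props}(ii) and \eqref{mP}, it tends to $0$ upstream and has a nonnegative limit downstream. So for $\eta>0$ the function $\zeta=(-Z-\eta)_+$ has compact support in $\Sigma\cup T_\Gamma$, and
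\[
-\int_\Sigma\tilde a\nabla\zeta\cdot\nabla\zeta=\int_\Sigma\tilde a\nabla Z\cdot\nabla\zeta=(P_{e,1}-P_{e,2})\int_{T_\Gamma}\zeta\ge0 .
\]
Thus $\zeta=0$, and $Z\ge0$. At the orifice $Z(0,Q_0)=0$, so
\[
0\ge Z_z(0,Q_0)=\ell(N_*'(0))\Big(\frac1{m(P_{e,1},Q_0)}-\frac1{m(P_{e,2},Q_0)}\Big).
\]
By \eqref{mP}, $P_{e,1}=P_{e,2}$. Exchanging the two solutions now gives $Z=0$.
\end{proof}

\section{Existence of the critical mass flux}\label{sec7}

\begin{proof}[Proof of Theorem \ref{main}]
Call $Q$ \emph{good} if Problem \ref{pb} has a solution with the properties in (i). All large $Q$ are good by Propositions \ref{exist} and \ref{back}. Every good $Q$ exceeds $Q_*$ by Lemma \ref{class}. Hence
\[
Q_c:=\inf\{Q'>0:\ \text{every }Q>Q'\text{ is good}\}
\]
lies in $[Q_*,\infty)$, and (i) holds. Part (ii) follows from Lemma \ref{class} and Proposition \ref{unique}.

For (iii), suppose that for some $\sigma>0$ and $M_0<1$, every $Q\in(Q_c-\sigma,Q_c)$ has such a solution with $M\le M_0$. Let $Q$ increase to $Q_c$. By Lemma \ref{class}, Corollary \ref{compact} and Proposition \ref{back}, $Q_c$ is good. Then every $Q>Q_c-\sigma$ is good, contrary to the definition of $Q_c$. So the second alternative in (iii) holds.
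\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF85} H. W. Alt, L. A. Caffarelli and A. Friedman, Compressible flows of jets and cavities, \emph{J. Differential Equations} \textbf{56} (1985), 82--141.

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} \textbf{22} (1991), 1--37.

\bibitem{Berg} P. W. Berg, The existence of subsonic Helmholtz flows of a compressible fluid, \emph{Comm. Pure Appl. Math.} \textbf{15} (1962), 289--347.

\bibitem{Caf} L. A. Caffarelli, A Harnack inequality approach to the regularity of free boundaries. Part I, \emph{Rev. Mat. Iberoamericana} \textbf{3} (1987), 139--162.

\bibitem{CDY} J. Chen, X. Deng and X. You, Steady Euler flows with contact discontinuities in infinitely long nozzles, arXiv:2607.04804.

\bibitem{CXZ} J. Chen, Z. Xin and A. Zang, Subsonic flows past a profile with a vortex line at the trailing edge, arXiv:2008.06770.

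\bibitem{CYZ} J. Chen, X. You and A. Zang, Subsonic Euler flows past an airfoil with an attached contact discontinuity in a semi-infinite nozzle, arXiv:2611.36841.

\bibitem{ChenSX} S. Chen, Stability of a Mach configuration, \emph{Comm. Pure Appl. Math.} \textbf{59} (2006), 1--35.

\bibitem{Gilbarg} D. Gilbarg, Jets and cavities, in \emph{Handbuch der Physik}, Vol. 9, Springer, Berlin, 1960, 311--445.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{Leray} J. Leray, Les probl\`emes de repr\'esentation conforme d'Helmholtz; th\'eories des sillages et des proues, \emph{Comment. Math. Helv.} \textbf{8} (1935), 149--180, 250--263.

\bibitem{LS} J. Leray and J. Schauder, Topologie et \'equations fonctionnelles, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{51} (1934), 45--78.

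\bibitem{Li1} Y. Li, Two-dimensional jet flows for compressible full Euler system with general vorticity, arXiv:2404.16377.

\bibitem{Li2} Y. Li, The jet problem for three-dimensional axisymmetric compressible subsonic flows with large vorticity, arXiv:2405.10334.

\bibitem{LSTX} Y. Li, W. Shi, L. Tang and C. Xie, Variational structure and two-dimensional subsonic jet flows for compressible Euler system with general incoming flows, arXiv:2006.05672.

\bibitem{Lieb} G. M. Lieberman, Regularized distance and its applications, \emph{Pacific J. Math.} \textbf{117} (1985), 329--352.

\bibitem{XX} C. Xie and Z. Xin, Existence of global steady subsonic Euler flows through infinitely long nozzles, \emph{SIAM J. Math. Anal.} \textbf{42} (2010), 751--784.

\end{thebibliography}
\end{document}
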